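\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{enumerate,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ctr}{ctr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{The Plancherel weight and the classification of locally compact group frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 42C15, 43A65; Secondary: 22D25, 46L10, 47B15}

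\keywords{group frame, admissible vector, Plancherel weight, multiplicity function, majorization, carpenter theorem}

\begin{abstract}
We classify frames generated by unitary actions of an arbitrary second countable locally compact group, extending the classification of Bownik and Iverson for abelian groups. We then determine, for every such group and every representation, which sequences are the squared norms of the generators of a Parseval frame. For nonunimodular groups there is no restriction. In particular, the regular representation has an admissible vector, without any type I hypothesis. For noncompact unimodular groups the answer is a majorization condition. For compact groups there is one further obstruction, a finite system of linear conditions in integer unknowns which extends Kadison's carpenter theorem. When the number of generators is finite, we solve the same problem for an arbitrary frame operator. As applications, we characterize the representations with equal norm Parseval frames, and we show that every nonunimodular group has a frame of translates.
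\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to classify frames generated by a second countable locally compact group $G$, which need not be abelian, unimodular, or of type I, and to decide which norms their generators can have. For abelian $G$, Bownik and Iverson \cite[Corollaries 7.19 and 7.20]{BI} showed that unitary equivalence classes of $G$-frames with $N$ generators correspond to positive, locally invertible, integrable multiplication-invariant operators on $L^2(\hat G;\ell^2_N)$. Related descriptions are known for finite groups \cite{VW}, discrete groups \cite{BHP,HL}, and compact groups \cite{I}, and for a single generator over a general group \cite{Fu2,GW}. Theorem~\ref{thm:gram} extends the classification to all $G$ and all $N$, with the group von Neumann algebra in place of $L^\infty(\hat G)$ and the Plancherel weight in place of integration. This step is short, and its method is close to that of \cite{Fu2,GW,R}.

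A classification by Gramians does not tell us which frames a given representation carries, and most of the paper is devoted to that question. Even for $G=\Z$, it was observed in \cite[Remark 7.4]{BI} that a representation may have Parseval frames but none whose generators have equal norms. For the trivial group, the possible norms are described by Kadison's carpenter theorem \cite{K}, which involves an integrality condition. For shift-invariant spaces there are fiberwise results, due to Benac, Massey, and Stojanoff \cite{BMS} for finitely many generators and to Bownik and Szyszkowski \cite{BS} for projections. We give a complete description of the norms of generators of Parseval $G$-frames. It takes three forms, according as $G$ is nonunimodular, unimodular and noncompact, or compact.

For nonunimodular $G$, Theorem~\ref{thm:nonuni} shows that there is no restriction on the frame operator, on the number of generators, or on their norms. In particular, every subrepresentation of a countable multiple of the regular representation has a Parseval frame with one generator, that is, an admissible vector. F\"uhr \cite{Fu} proved the existence of admissible vectors when the regular representation is of type I. This hypothesis excludes many groups, since the von Neumann algebra of a nonunimodular group may have summands of type II or III \cite{Su}.

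For unimodular $G$, a representation $\pi$ has a von Neumann dimension $\dim_G\pi$. Let $F_\pi(k)$ be the largest dimension of a subrepresentation of $\pi$ that embeds in $k$ copies of the regular representation. Theorem~\ref{thm:pars} shows that, for noncompact $G$, a nonnegative sequence $(d_i)_{i\in I}$ lists the squared norms of the generators of a Parseval frame if and only if
\[
\sum_{i\in I}d_i=\dim_G\pi
\qquad\text{and}\qquad
\sum_{i\in A}d_i\le F_\pi(|A|)\quad\text{for all finite }A\subseteq I.
\]
Thus Kadison's obstruction disappears. For compact $G$ it survives, and we find its exact form. For compact abelian groups it is a single integrality condition, but for $SU(2)$ inequalities are also needed.

Along the way we prove a Schur--Horn theorem for a general frame operator, Theorem~\ref{thm:SH}. It gives a complete answer for finitely many generators, and in two of the three cases that arise for infinitely many. In the third case it leaves only boundary sequences undecided, and we settle those only for Parseval frames. For the trivial group, Theorem~\ref{thm:SH} reduces to results of Kaftal and Weiss \cite{KW}, which we use, and of Antezana, Massey, Ruiz, and Stojanoff \cite{AMRS}.

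We give three applications. The first characterizes the representations that have an equal norm Parseval frame. The second makes the description of norms explicit in the abelian setting of \cite{BI}. The third removes the type I hypothesis from a theorem of F\"uhr and Oussa \cite{FO} on frames of translates.

\section{Classification for Bessel systems generated by group actions}

In this section we show that a Bessel system is determined by its Gramian, and we identify the operators that occur as Gramians.

\begin{assume}
Throughout the paper $G$ is a second countable locally compact group with left Haar measure $dx$ and modular function $\Delta$. If $G$ is compact, then $dx$ has total mass one. Representations are unitary and strongly continuous, Hilbert spaces are separable, and index sets are countable.
\end{assume}

\subsection{Preliminaries}
Let $L$ be the left regular representation of $G$. We write $\pi^{(k)}$ for the sum of $k\le\infty$ copies of $\pi$, and $\rho\le\pi$ if $\rho$ is equivalent to a subrepresentation of $\pi$. Intertwiners are always bounded. For a sequence $d=(d_i)_{i\in I}$ in $[0,\infty)$ and $A\subseteq I$ we put $d(A)=\sum_{i\in A}d_i$.

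Let $\pi$ act on $\Hs$. We call $u\in\Hs$ a \emph{Bessel vector} if
\[
(C_uv)(x)=\langle v,\pi(x)u\rangle
\]
defines a bounded operator $C_u\colon\Hs\to L^2(G)$. Then $C_u$ intertwines $\pi$ with $L$, and we put $S_u=C_u^*C_u\in\pi(G)'$. The function $C_uv$ is continuous and equals $\langle v,u\rangle$ at the identity. Hence $C_u$ determines $u$, and $u\perp\ker C_u$. For every intertwiner $W$ with values in $\Hs$,
\begin{equation}\label{eq:CW}
C_uW=C_{W^*u}.
\end{equation}

\begin{defn}
Bessel vectors $\{u_i\}_{i\in I}$ generate a \emph{Bessel $G$-system} $\{\pi(x)u_i\}_{x\in G,i\in I}$ if the \emph{frame operator} $S=\sum_iS_{u_i}$ is bounded. Its \emph{analysis operator} is $T=(C_{u_i})_{i\in I}\colon\Hs\to L^2(G\times I)$, so that $S=T^*T$, and its \emph{Gramian} is $TT^*$. The system is \emph{complete} if $S$ is injective, a \emph{$G$-frame} if $S$ is invertible, and \emph{Parseval} if $S=1$. We say that $d=(\|u_i\|^2)_{i\in I}$ is a \emph{norm sequence for $S$}. A representation is \emph{admissible} if it has a complete Bessel $G$-system.
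\end{defn}

Two systems are \emph{unitarily equivalent} if a unitary between their closed spans maps $\pi(x)u_i$ to $\pi'(x)u_i'$ for all $x$ and $i$. Every system is complete in its closed span.

Let $\M=L(G)'$ be the right group von Neumann algebra. The commutant of left translation on $L^2(G\times I)$ is $\M_I=\M\,\ov\otimes\,B(\ell^2(I))$, and we regard its elements as matrices over $\M$. The Bessel vectors $\eta$ of $L$ are the right bounded vectors of the Hilbert algebra $C_c(G)$, and $C_\eta^*f=f*\eta$. The \emph{Plancherel weight} is the faithful normal semifinite weight $\varphi$ on $\M$ such that, for $a\in\M$,
\begin{equation}\label{eq:planch}
\varphi(aa^*)=\begin{cases}\|\eta\|^2&\text{if $a=C_\eta$ for a Bessel vector $\eta\in L^2(G)$,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}
It is a trace when $G$ is unimodular; see \cite[\S\S VII.2--3]{T}.

\subsection{Gramians}
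Following the terminology of \cite{BI}, a positive $\Gamma\in\M_I$ is \emph{integrable} if $\varphi(\Gamma_{ii})<\infty$ for all $i$, and \emph{locally invertible} if its spectrum lies in $\{0\}\cup[\delta,\infty)$ for some $\delta>0$.

\begin{theorem}\label{thm:gram}
Passing to the Gramian is a bijection from unitary equivalence classes of Bessel $G$-systems with generators indexed by $I$ onto the positive integrable operators $\Gamma\in\M_I$. Frames correspond to locally invertible operators, and Parseval frames to projections. Moreover, $\|u_i\|^2=\varphi(\Gamma_{ii})$, and the representation on the closed span is equivalent to left translation on $\ov{\ran\Gamma}$.
\end{theorem}

For abelian $G$, the Fourier transform identifies $\M_I$ with the multiplication-invariant operators on $L^2(\hat G;\ell^2(I))$, and $\varphi$ with the Haar integral. This recovers the classification in \cite{BI}. The proof rests on the following lemma.

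\begin{lemma}\label{lem:vec}
An intertwiner $C\colon\Hs\to L^2(G)$ has the form $C_u$ if and only if $\varphi(CC^*)<\infty$. In that case $\|u\|^2=\varphi(CC^*)$.
\end{lemma}

\begin{proof}
Write $C=aW$, where $a=(CC^*)^{1/2}\in\M$ and $W$ is an intertwining partial isometry with initial space $(\ker C)^\perp$. If $\varphi(a^2)<\infty$, then $a=C_\eta$ by \eqref{eq:planch}, so $C=C_{W^*\eta}$ by \eqref{eq:CW}. Conversely, if $C=C_u$, then $a=CW^*=C_{Wu}$. Since $u\perp\ker C$, we get $\varphi(a^2)=\|Wu\|^2=\|u\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
We may assume that all systems are complete. The Gramian $\Gamma=TT^*$ is a positive element of $\M_I$, and $\varphi(\Gamma_{ii})=\|u_i\|^2$ by Lemma~\ref{lem:vec}. The polar decomposition of $T$ identifies $\pi$ with left translation on $\ov{\ran\Gamma}$, and $S$ with the restriction of $\Gamma$ to that space. This gives the claims about frames and Parseval frames.

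Equivalent systems have the same Gramian. Conversely, if $TT^*=T'T'^*$, then $T^*f\mapsto T'^*f$ extends to a unitary intertwiner $U$ with $T'U=T$. By \eqref{eq:CW}, $U^*u_i'=u_i$ for all $i$, so the systems are equivalent.

Finally, let $\Gamma$ be positive and integrable. Put $\Hs=\ov{\ran\Gamma}$, and let $C_i\colon\Hs\to L^2(G)$ be the coordinates of $T=\Gamma^{1/2}|_\Hs$. Since $C_iC_i^*=\Gamma_{ii}$, Lemma~\ref{lem:vec} gives $C_i=C_{u_i}$. The vectors $u_i$ generate a complete Bessel system with Gramian $\Gamma$.
\end{proof}

In particular, every admissible representation satisfies $\pi\le L^{(\infty)}$. The converse is known, and it also follows from Theorem~\ref{thm:nonuni} and Lemma~\ref{lem:F} below.

\section{Frames generated by nonunimodular groups}

\begin{theorem}\label{thm:nonuni}
Suppose that $G$ is not unimodular and $\pi\le L^{(\infty)}$. Let $S\in\pi(G)'$ be positive and nonzero. Then every sequence in $[0,\infty)$ which is not identically zero is a norm sequence for $S$. In particular, if $\pi\ne0$, then $\pi$ has a Parseval $G$-frame with a single generator of any prescribed positive norm.
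\end{theorem}

As in F\"uhr's proof for the type I case \cite{Fu}, the idea is to move pieces of the representation to places where they have small weight. The right translations $(R_gf)(x)=\Delta(g)^{1/2}f(xg)$ are unitaries in $\M$, and
\begin{equation}\label{eq:move}
R_gC_u=C_{\Delta(g)^{1/2}\pi(g)u}
\end{equation}
for every Bessel vector $u$. Together with \eqref{eq:planch}, this gives $\varphi(R_gaR_g^*)=\Delta(g)\varphi(a)$ for all positive $a\in\M$.

\begin{lemma}\label{lem:small}
If $G$ is not unimodular, then $\M$ is properly infinite and contains a projection $p\sim1$ with $\varphi(p)<\infty$.
\end{lemma}

\begin{proof}
Choose $g$ with $c=\Delta(g)<1$ and put $w=R_g$, so that $\varphi(waw^*)=c\,\varphi(a)$. This identity passes to central summands. We may therefore treat the type III summand and the semifinite summand separately, writing $1$ for the unit of each.

The type III summand is properly infinite. By semifiniteness, each nonzero central projection dominates a nonzero positive element of finite weight, and hence a nonzero projection of finite weight. A maximality argument gives countably many projections $p_n$ of finite weight whose central supports are orthogonal and sum to $1$. Conjugating $p_n$ by a power of $w$ does not change its central support, so we can arrange that $\sum_n\varphi(p_n)<\infty$. Then $p=\sum_np_n$ has central support $1$. In a countably decomposable type III algebra this implies $p\sim1$ \cite[Corollary 6.3.5]{KR}.

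On the semifinite summand fix a faithful normal semifinite trace $\tau_0$. By \cite[Theorem 5.12]{PT}, $\varphi=\tau_0(h\,\cdot)$ for a unique injective positive self-adjoint operator $h$ affiliated with this summand. Uniqueness gives $w^*hw=ch$. If $f=\chi_{(c,1]}(h)$, then the projections
\[
w^kfw^{-k}=\chi_{(c^{k+1},c^k]}(h)\qquad(k\in\Z)
\]
are orthogonal, mutually equivalent, and sum to $1$. Hence this summand is properly infinite as well. Write $f=\sum_{n\in\N}e_n$ with projections $e_n$ of finite trace. Since $h\le1$ on the range of $f$, we have $\varphi(e_n)\le\tau_0(e_n)<\infty$. Choose an injection $\iota\colon\Z\times\N\to\N$ with $\sum_{k,n}c^{\iota(k,n)}\varphi(e_n)<\infty$, and put
\[
p=\sum_{k,n}w^{\iota(k,n)}e_nw^{-\iota(k,n)}.
\]
The terms are orthogonal because $\iota$ is injective, and $\varphi(p)<\infty$. Comparing term by term, $p\sim\sum_{k,n}w^ke_nw^{-k}=1$.
\end{proof}

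\begin{proof}[Proof of Theorem~\ref{thm:nonuni}]
By Lemma~\ref{lem:small}, the restriction of $L$ to $pL^2(G)$ is equivalent to $L^{(\infty)}$, so it contains $\pi^{(\infty)}$. Hence there are isometric intertwiners $V_n\colon\Hs\to pL^2(G)$, $n\in\N$, with orthogonal ranges. We have
\[
\sum_n\varphi(V_nSV_n^*)\le\|S\|\varphi(p)<\infty.
\]
By Lemma~\ref{lem:vec}, $V_nS^{1/2}=C_{y_n}$ for vectors $y_n\neq0$ with $\|y_n\|\to0$. For $n>1$ and real $\theta$, the operator $\cos\theta\,V_1+\sin\theta\,V_n$ is an isometry, so $u=\cos\theta\,y_1+\sin\theta\,y_n$ satisfies $S_u=S$. By continuity in $\theta$, such vectors take every norm in $(0,\|y_1\|]$. By \eqref{eq:move}, replacing $u$ by $\Delta(g)^{1/2}\pi(g)u$ preserves $S_u$. Since $\Delta$ is unbounded, every positive norm occurs.

Given $d$, choose $c_i\ge0$ with $\sum_ic_i=1$ and $c_i>0$ exactly when $d_i>0$. Applying the above to each nonzero $c_iS$ gives vectors with $S_{u_i}=c_iS$ and $\|u_i\|^2=d_i$. For the other indices take $u_i=0$.
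\end{proof}

\section{Norms of generators for unimodular groups}\label{sec:SH}

\begin{assume}
In Sections \ref{sec:SH} and \ref{sec:pars}, $G$ is unimodular, $\pi\le L^{(\infty)}$ acts on $\Hs$, and $\tau=\varphi$ is the Plancherel trace. The letter $S$ denotes a positive element of $\pi(G)'$, and $E$ a projection in $\pi(G)'$.
\end{assume}

\subsection{Traces and multiplicity functions}
Let $z_f$ be the largest finite central projection of $\M$. Identify the center of $z_f\M$ with $L^\infty(X,\nu)$, where $\nu(Y)=\tau(\chi_Y)$, and let $\ctr\colon z_f\M\to L^\infty(X)$ be the center-valued trace. Choose an isometric intertwiner $V=(V_j)\colon\Hs\to L^2(G\times\N)$. Through $V$ the center of $\M$ acts on $\Hs$, and this action commutes with all intertwiners. In particular $L^\infty(X)$ acts on $\Hs$, by zero on $(1-z_f)\Hs$. For a central projection $z$, let $z\pi$ be the subrepresentation on $z\Hs$. Define
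\[
\Tr S=\sum_j\tau(V_jSV_j^*),\qquad m_E=\sum_j\ctr(z_fV_jEV_j^*)\colon X\to[0,\infty].
\]
Taking $S=E=1$ gives the \emph{von Neumann dimension} $\dim_G\pi$ and the \emph{multiplicity function} $m_\pi$. These objects do not depend on $V$, and $m_L=1$. They were used to study frames by Bekka \cite{Be}. We need the following standard facts from the comparison theory of projections; see \cite[\S\S6.3, 8.4]{KR}.
\begin{enumerate}[(P1)]
\item $\Tr$ is a faithful normal semifinite trace, and $\Tr(W^*W)=\Tr(WW^*)$ for intertwiners $W$ between subrepresentations of $L^{(\infty)}$. The map $E\mapsto m_E$ is countably additive, and $\Tr(sE)=\int_Xs\,m_E\,d\nu$ for $0\le s\in L^\infty(X)$.
\item For $\rho\le L^{(\infty)}$, we have $z_f\rho\le z_f\pi$ if and only if $m_\rho\le m_\pi$ a.e., and $z_f\rho\cong z_f\pi$ if and only if $m_\rho=m_\pi$ a.e.
\item $(1-z_f)\pi\le L$.
\end{enumerate}
Thus the restriction of $\pi$ to $E\Hs$ embeds in $L^{(k)}$ exactly when $m_E\le k$ a.e.

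\begin{defn}
For an integer $k\ge0$, put $F_S(0)=0$ and, if $k\geq1$,
\[
F_S(k)=\sup\{\Tr(ESE):m_E\le k\text{ a.e.}\}.
\]
Let $\Lambda(S)=\inf_{k\ge1}F_S(k)/k\in[0,\infty]$.
\end{defn}

For the trivial group and compact $S$, $F_S(k)$ is the sum of the $k$ largest eigenvalues. For the trivial group and any $S$, $\Lambda(S)$ is the essential norm. We can now state the main result of this section.

\begin{theorem}\label{thm:SH}
Every norm sequence $d$ for $S$ satisfies
\begin{equation}\label{eq:maj}
d(I)=\Tr S\qquad\text{and}\qquad d(A)\le F_S(|A|)\quad\text{for all finite }A\subseteq I.
\end{equation}
Conversely, a sequence in $[0,\infty)$ satisfying \eqref{eq:maj} is a norm sequence for $S$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\Lambda(S)=0$, which follows from \eqref{eq:maj} when $I$ is finite;
\item $\Lambda(S)=\infty$;
\item $0<\Lambda(S)<\infty$, $\limsup_id_i<\Lambda(S)$, and $d(A)<F_S(|A|)$ for all finite $A\ne\emptyset$.
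\end{enumerate}
\end{theorem}

\begin{rem}
If $0<\Lambda(S)<\infty$ and $d$ satisfies \eqref{eq:maj}, then (iii) applies to $td$ for every $t\in(0,1)$. We do not decide, for general $S$, whether $d$ itself is a norm sequence. For the trivial group this is the problem of diagonals of noncompact positive operators, up to a choice of kernel; see \cite{BJ3} for its current state. For $S=1$ we decide it in Section~\ref{sec:pars}.
\end{rem}

\begin{lemma}\label{lem:F}
\begin{enumerate}[(i)]
\item Every $S$ is the frame operator of a Bessel $G$-system.
\item If $m_E\le k$ and $\Tr(ESE)<\infty$, then $S^{1/2}ES^{1/2}$ is the frame operator of a system with $k$ generators.
\item $F_S(k)=\sup\{\sum_{i=1}^k\|u_i\|^2:\sum_{i=1}^kS_{u_i}\le S\}$.
\item $\Lambda(S)=\lim_kF_S(k)/k$, and $\Lambda(S)=\infty$ if and only if $F_S(1)=\infty$. If $0\le S_0\le S$ and $\Tr S_0<\infty$, then $\Lambda(S-S_0)=\Lambda(S)$.
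\end{enumerate}
\end{lemma}

\begin{proof}
To prove (i), write $1=\sum_ne_n$ with projections $e_n\in\M$ of finite trace, and apply Lemma~\ref{lem:vec} to the intertwiners $e_nV_jS^{1/2}$. To prove (ii), choose an isometric intertwiner $W\colon E\Hs\to L^2(G)^k$, and apply Lemma~\ref{lem:vec} to the coordinates of $WES^{1/2}$.

Since $\Tr(ESE)=\Tr(S^{1/2}ES^{1/2})$ is normal in $E$, the supremum defining $F_S(k)$ can be taken over projections of finite trace. Also $\Tr S_u=\|u\|^2$. Hence (ii) gives the inequality $\le$ in (iii). Conversely, let $T$ be the analysis operator of $k$ vectors with $T^*T\le S$, and let $E$ project onto $(\ker T)^\perp$. The polar decomposition of $T$ shows that $m_E\le k$, and $T^*T\le ESE$. This proves (iii).

By (iii), $F_S$ is nondecreasing and subadditive, which gives the first sentence of (iv). The second follows from $F_S(k)-\Tr S_0\le F_{S-S_0}(k)\le F_S(k)$.
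\end{proof}

\subsection{Orthogonal generators}

\begin{lemma}\label{lem:slab}
Suppose that $\Lambda(S)=0$. Then there are mutually orthogonal Bessel vectors $v_1,v_2,\dots$ with $\sum_kS_{v_k}=S$ such that $\lambda_k=\|v_k\|^2$ decreases to zero and $F_S(k)=\lambda_1+\dots+\lambda_k$ for all $k$.
\end{lemma}

\begin{proof}
We first construct $0\le s\in L^\infty(X)$ and a projection $E$, commuting with $S$ and dominated by its support, such that
\begin{equation}\label{eq:top}
sE\le SE,\qquad S(1-E)\le s(1-E),\qquad m_E\le1,\qquad m_E=1\text{ on }\{s>0\}.
\end{equation}
For rational $t>0$, let $m_t$ be the multiplicity function of $\chi_{(t,\infty)}(S)$, with representatives chosen nonincreasing in $t$. If $m_t=\infty$ on a set $Y$, then (P1) and (P2) give $F_S(k)\ge tk\nu(Y)$ for all $k$, so $\nu(Y)=0$. Define
\[
s(x)=\sup\bigl(\{0\}\cup\{t:m_t(x)>1\}\bigr)\le\|S\|,
\]
and put $E^-=\chi_{(0,\infty)}(S-s)$ and $E^+=\chi_{[0,\infty)}(S-s)$. If $r\in L^\infty(X)$ takes positive rational values, then $\chi_{(0,\infty)}(S-r)$ has multiplicity $m_{r(x)}(x)<\infty$ at a.e.\ $x$. Letting such functions decrease strictly to $s$ gives $m_{E^-}\le1$. Letting them increase strictly to $s$ on $Y_0=\{s>0\}$ gives $m_{E^+}\ge1$ on $Y_0$; here we use that the multiplicities are finite.

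By (P2), the representation on $\chi_{Y_0}E^-\Hs$ embeds in $\chi_{Y_0}L$. Its complement there has multiplicity $1-m_{E^-}\le m_{E^+-E^-}$ on $Y_0$, so it is equivalent to the representation on the range of a projection $E^0\le\chi_{Y_0}(E^+-E^-)$. Since $S=s$ on that range, $E=E^-+E^0$ has the required properties.

Now iterate. Put $P_0=0$, let $(s_k,E_k)$ be the pair associated with $S(1-P_{k-1})$, and put $P_k=P_{k-1}+E_k$. The projections $E_k$ are orthogonal and commute with $S$. By \eqref{eq:top},
\[
s_{k+1}E_{k+1}\le SE_{k+1}\le s_kE_{k+1},
\]
and $m_{E_{k+1}}=1$ on $\{s_{k+1}>0\}$. Therefore $s_{k+1}\le s_k$. It follows that $m_{P_k}\le k$, with equality on $\{s_k>0\}$, and that
\[
(S-s_k)P_k\ge0,\qquad S(1-P_k)\le s_k(1-P_k).
\]
In particular $S\le(S-s_k)P_k+s_k$. Whenever $m_E\le k$, (P1) now gives
\[
\Tr(ESE)\le\Tr\bigl((S-s_k)P_k\bigr)+k\int_Xs_k\,d\nu=\Tr(SP_k).
\]
Thus $F_S(k)=\lambda_1+\dots+\lambda_k$, where $\lambda_k=\Tr(SE_k)<\infty$. Moreover, $\lambda_{k+1}\le\int_Xs_k\,d\nu\le\lambda_k$. Hence $\lambda_k\le F_S(k)/k\to0$, and $s_k$ decreases to zero a.e. Consequently $S=\sum_kSE_k$. By Lemma~\ref{lem:F}(ii), $SE_k=S_{v_k}$ for some $v_k$. Since $v_k\perp\ker S_{v_k}$, it lies in $E_k\Hs$.
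\end{proof}

\subsection{Divergent norm sequences}

\begin{lemma}\label{lem:queue}
Suppose that $d(I)=\infty$, and that either $\Lambda(S)=\infty$ or $\sup_id_i<\Lambda(S)$. Then $d$ is a norm sequence for $S$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda(S)$ and $I=\N$. By Lemma~\ref{lem:F}(iii) and (iv), we can successively choose vectors $y_n$ with $S_{y_n}\le S-\sum_{j<n}S_{y_j}$ and $\liminf_n\|y_n\|^2\ge\Lambda$. Apply Lemma~\ref{lem:F}(i) to $S-\sum_nS_{y_n}$ and merge the two families. We obtain vectors $v_1,v_2,\dots$ with $\sum_kS_{v_k}=S$ and $\limsup_k\|v_k\|^2\ge\Lambda$.

We construct the $u_i$ in consecutive finite blocks. Before step $n$ we have scalar multiples $v_k'=c_kv_k$ for $k\ge n$, where $0\le c_k\le1$ and all but finitely many $c_k$ equal $1$. The frame operators of these vectors and of the $u_i$ already constructed sum to $S$.

We claim that there are a nonempty finite interval $B$, starting at the first unused index, and an integer $r\ge1$ such that
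\[
\max_{i\in B}d_i\le\beta:=\frac{d(B)-\|v_n'\|^2}{r}<\Lambda.
\]
If $\Lambda=\infty$, take $r=1$, and take $B$ so long that it contains two disjoint sets on each of which $d$ sums to at least $\|v_n'\|^2$. Otherwise put $\delta=\sup_id_i$ and $r=\lfloor(d(B)-\|v'_n\|^2)/\delta\rfloor$. Then $\delta\le\beta\le\delta(1+1/r)<\Lambda$ once $B$ is long enough. This proves the claim.

Choose $r$ indices $k>n$ with $\|v_k'\|^2>\beta$. Split each of these $v_k'$ into $\alpha_kv_k'$ and $(1-\alpha_k^2)^{1/2}v_k'$, where $\alpha_k^2\|v_k'\|^2=\beta$. This does not change the total frame operator. The list $(\beta,\dots,\beta,\|v_n'\|^2)$, with $r$ copies of $\beta$, majorizes $(d_i)_{i\in B}$. By Lemma~\ref{lem:mix}, we may replace $v_n'$ and the $r$ vectors $\alpha_kv_k'$ by vectors $u_i$, $i\in B$, with $\|u_i\|^2=d_i$. This completes step $n$.

After this step, the part of $S$ not accounted for by the $u_i$ is at most $\sum_{k>n}S_{v_k}$, which tends to zero strongly. Hence $\sum_iS_{u_i}=S$.
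\end{proof}

We also use the following theorem of Kaftal and Weiss \cite[Theorems 3.9 and 5.3]{KW}.

\begin{theorem}\label{thm:KW}
Let $(d_i)$ and $(\lambda_k)$ be nonincreasing sequences tending to zero. Suppose that $\sum_{i\le n}d_i\le\sum_{k\le n}\lambda_k$ for all $n$, and that the two series have the same finite or infinite sum. Then there is a unitary $U$ on $\ell^2(\N)$ such that $d_i=\sum_k|U_{ik}|^2\lambda_k$ for all $i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:SH}]
Necessity follows from $\Tr S_u=\|u\|^2$ and Lemma~\ref{lem:F}(iii). Assume \eqref{eq:maj} from now on. If $\Lambda(S)>0$, then $d(I)=\Tr S=\infty$, so $I$ is infinite. Case (ii) follows from Lemma~\ref{lem:queue}.

In case (i), only finitely many $d_i$ exceed any given positive number. Zero terms can be inserted or deleted freely, so we may assume that $I=\N$ and $d$ is nonincreasing. Take $v_k$ and $\lambda_k$ from Lemma~\ref{lem:slab}, and $U$ from Theorem~\ref{thm:KW}. The orthogonal series $u_i=\sum_kU_{ik}v_k$ converges, and $\|u_i\|^2=d_i$. For $v\in\Hs$ and $x\in G$, the sequence $(\langle v,\pi(x)v_k\rangle)_k$ lies in $\ell^2$, so
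\[
\sum_i|\langle v,\pi(x)u_i\rangle|^2=\sum_k|\langle v,\pi(x)v_k\rangle|^2.
\]
Integrating over $G$ gives $\sum_iS_{u_i}=S$.

In case (iii), choose $\delta$ with $\limsup_id_i<\delta<\Lambda(S)$, and let $B$ be the finite set $\{i:d_i>\delta\}$. For $1\le j\le|B|$ choose $E_j$ of finite trace with $m_{E_j}\le j$ and $\Tr(E_jSE_j)\ge d(A)$ for all $j$-element sets $A\subseteq B$. Put $S_0=S^{1/2}(\bigvee_jE_j)S^{1/2}$. Then $S_0\le S$ has finite trace, and Lemma~\ref{lem:F}(ii),(iii) give $d(A)\le F_{S_0}(|A|)$ for $A\subseteq B$.

Apply Lemmas \ref{lem:slab} and \ref{lem:fill} to $S_0$ on the index set $B\sqcup\N$, with both bounds equal to $d$ on $B$ and with bounds $0$ and $1$ on $\N$. By case (i), $(d_i)_{i\in B}$ extends to a norm sequence for $S_0$. So there are vectors $u_i$, $i\in B$, with $\|u_i\|^2=d_i$ and $\sum_{i\in B}S_{u_i}\le S$. By Lemma~\ref{lem:F}(iv), Lemma~\ref{lem:queue} applies to $S-\sum_{i\in B}S_{u_i}$ and $(d_i)_{i\notin B}$. It supplies the remaining generators.
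\end{proof}

\section{Classification for norms of Parseval frames}\label{sec:pars}

We now take $S=1$, and write $F_\pi$ and $\Lambda$ for $F_S$ and $\Lambda(S)$. By (P1)--(P3),
\begin{equation}\label{eq:Fpi}
F_\pi(k)=\dim_G\bigl((1-z_f)\pi\bigr)+\int_X\min(m_\pi,k)\,d\nu\qquad(k\ge1).
\end{equation}
If $F_\pi(1)<\infty$, then dominated convergence gives $\Lambda=\nu\{m_\pi=\infty\}$.

Suppose for the moment that $G$ is compact, and let $n_\sigma$ be the dimension of $\sigma\in\hat G$. By the Peter--Weyl theorem, $\M=\bigoplus_\sigma M_{n_\sigma}(\C)$, and on each summand $\tau$ is $n_\sigma$ times the matrix trace. Thus $X=\hat G$, $\nu\{\sigma\}=n_\sigma^2$, the multiplicity of $\sigma$ in $\pi$ is $n_\sigma m_\pi(\sigma)$, and $\dim_G\pi=\dim\Hs$. We have $0<\Lambda<\infty$ exactly when $\pi$ contains only finitely many inequivalent irreducible representations and the set $\Sigma$ of those with infinite multiplicity is nonempty. In this case put
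\[
\Lambda_\Theta=\sum_{\sigma\in\Theta}n_\sigma^2\quad(\Theta\subseteq\Sigma),\qquad
D=\sum_{\sigma\notin\Sigma}n_\sigma^2\,m_\pi(\sigma).
\]
Then $\Lambda=\Lambda_\Sigma$, and the integer $D$ is the dimension of the part of $\pi$ with finite multiplicity.

\begin{defn}
A sequence $d$ is \emph{critical} for $\pi$ if $G$ is compact, $0<\Lambda<\infty$, and $\sum_i\min(d_i,|\Lambda-d_i|)<\infty$. For such $d$, put $I_1=\{i:d_i\ge\Lambda/2\}$ and
\[
\kappa=\sum_{i\in I}\bigl(d_i-\Lambda\chi_{I_1}(i)\bigr),\qquad
\Psi(t)=\sum_{i\in I}\bigl(\min(d_i,t)-t\chi_{I_1}(i)\bigr)\quad(0\le t\le\Lambda).
\]
These series converge absolutely.
\end{defn}

\begin{theorem}\label{thm:pars}
A sequence $(d_i)_{i\in I}$ in $[0,\infty)$ lists the squared norms of the generators of a Parseval $G$-frame for $\pi$ if and only if both of the following hold.
\begin{enumerate}[(i)]
\item $d(I)=\dim_G\pi$, and $d(A)\le F_\pi(|A|)$ for all finite $A\subseteq I$.
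\item If $d$ is critical, then there are integers $k_\sigma$, $\sigma\in\Sigma$, such that
\begin{equation}\label{eq:int}
\sum_{\sigma\in\Sigma}n_\sigma k_\sigma=\kappa-D,\qquad
\sum_{\sigma\in\Theta}n_\sigma k_\sigma\le\Psi(\Lambda_\Theta)\quad\text{for all }\Theta\subsetneq\Sigma.
\end{equation}
\end{enumerate}
In particular, (i) alone is necessary and sufficient when $G$ is not compact.
\end{theorem}

The inequalities in \eqref{eq:int} play the role of the interior majorization conditions of Bownik and Jasper \cite{BJ}. The proof uses Kadison's theorem \cite[Theorem 15]{K} in the following form.

\begin{theorem}\label{thm:kad}
Let $(c_j)_{j\in J}$ be a sequence in $[0,1]$. If $\sum_j\min(c_j,1-c_j)=\infty$, then it is the diagonal of a projection on $\ell^2(J)$. If $J_1\subseteq J$ and $\sum_j(c_j-\chi_{J_1}(j))$ converges absolutely, then it is the diagonal of a projection if and only if this sum is an integer.
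\end{theorem}

The usual statement has $J_1=\{j:c_j\ge1/2\}$. Any other set giving absolute convergence differs from this one by finitely many indices, which changes the sum by an integer.

\subsection{Reduction to infinite multiplicity}
By Theorem~\ref{thm:SH}, condition (i) is necessary, and it is sufficient if $\Lambda\in\{0,\infty\}$. For the rest of this section we assume (i) and $0<\Lambda<\infty$. Then $d(I)=\infty$, so we take $I=\N$.

Let $z$ be the central projection given by $\{m_\pi=\infty\}$, so that $\tau(z)=\Lambda$. Put $\pi'=(1-z)\pi$ and $\pi''=z\pi$. By \eqref{eq:Fpi},
\[
F_\pi(k)=F_{\pi'}(k)+k\Lambda,\qquad F_{\pi'}(k)/k\to0.
\]
Intertwiners commute with $z$. Hence $\{u_i\}$ generates a Parseval frame for $\pi$ if and only if $\{(1-z)u_i\}$ and $\{zu_i\}$ generate Parseval frames for $\pi'$ and $\pi''$. The Parseval norm sequences for $\pi$ are therefore the sums $d'+d''$ of those for $\pi'$ and $\pi''$. By Theorem~\ref{thm:gram} and (P2), the possible $d''$ are the sequences $(\tau(Q_{ii}))_i$, where
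\begin{equation}\label{eq:Q}
Q\in z\M_I\text{ is a projection and }\sum_i\ctr(Q_{ii})=\infty\text{ a.e.\ on }\{m_\pi=\infty\}.
\end{equation}

\begin{lemma}\label{lem:split}
Let $(d-\Lambda)_+\le\ov d\le d$ and $\ov d(I)=\infty$. Then $\pi'$ has a Parseval norm sequence $d'$ with $(d-\Lambda)_+\le d'\le\ov d$. In particular, $0\le d-d'\le\Lambda$.
\end{lemma}

\begin{proof}
Applying (i) to $\{i\in A:d_i>\Lambda\}$ shows that $\sum_{i\in A}(d_i-\Lambda)_+\le F_{\pi'}(|A|)$ for every finite $A$. Now apply Lemma~\ref{lem:slab}, Lemma~\ref{lem:fill}, and Theorem~\ref{thm:SH}(i) to the identity operator of $\pi'$.
\end{proof}

\subsection{Noncompact groups}

\begin{proof}[Proof of Theorem~\ref{thm:pars} for noncompact $G$]
We first show that $z\M$ has no minimal projections. Otherwise there is a central projection $0\ne z_0\le z$ such that $z_0\M$ is a type I factor with finite trace, and hence finite dimensional. The Bessel vectors in $z_0L^2(G)$ form a dense subspace, as they include $z_0C_c(G)$. The conjugate linear map $\eta\mapsto C_\eta$ embeds this subspace in $z_0\M$. So $z_0L^2(G)$ has a finite orthonormal basis $\eta_1,\dots,\eta_n$ of Bessel vectors. The function $\sum_j|\langle\eta_1,L_x\eta_j\rangle|^2=1$ is then integrable on $G$, which forces $G$ to be compact.

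Consequently $z\M$ contains an increasing family of projections $p_t$, $0\le t\le\Lambda$, with $\tau(p_t)=t$ and $p_\Lambda=z$. This family defines a projection-valued measure $e$ on the circle $\R/\Lambda\Z$ such that $\tau\circ e$ is Lebesgue measure.

Apply Lemma~\ref{lem:split} with $\ov d=d-\frac12\min(d,\Lambda)$, and put $d''=d-d'$. Then $\frac12\min(d,\Lambda)\le d''\le\Lambda$, so $d''(I)=\infty$. Let $t_i=d_1''+\dots+d_i''$ and $t_0=0$, and let $e_i$ be the value of $e$ on the arc $[t_{i-1},t_i)$. Then $\tau(e_i)=d_i''$ and
\[
e_1+\dots+e_n\ge\lfloor t_n/\Lambda\rfloor z.
\]
Hence the diagonal matrix $Q$ with entries $e_i$ satisfies \eqref{eq:Q}, and $d''$ is a Parseval norm sequence for $\pi''$.
\end{proof}

\subsection{Compact groups}

\begin{proof}[Proof of Theorem~\ref{thm:pars} for compact $G$]
Every Parseval norm sequence $d'$ for $\pi'$ has $d'(I)=D<\infty$. A projection $Q$ as in \eqref{eq:Q} is a direct sum of projections $Q_\sigma$ of infinite rank on $\ell^2(I)\otimes\C^{n_\sigma}$, $\sigma\in\Sigma$.

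Suppose first that $d$ is not critical. Take $d'$ from Lemma~\ref{lem:split} with $\ov d=d$, and put $d''=d-d'$. Since $d'$ is summable and the distance to $\{0,\Lambda\}$ is a $1$-Lipschitz function, $\sum_i\min(d_i'',\Lambda-d_i'')=\infty$. By Theorem~\ref{thm:kad}, $d''/\Lambda$ is the diagonal of a projection $K$ on $\ell^2(I)$, which has infinite rank. Then $Q=z\otimes K$ satisfies \eqref{eq:Q} and $\tau(Q_{ii})=d_i''$.

For the rest of the proof $d$ is critical. Since $d(I)=\infty$, the set $I_1$ is infinite. Given a summable $d'$ with $0\le d''=d-d'\le\Lambda$, let $\mathcal X$ be the set of arrays $x=(x_{\sigma,i})_{\sigma\in\Sigma,i\in I}$ with
\[
0\le x_{\sigma,i}\le n_\sigma^2,\qquad\sum_{\sigma\in\Sigma}x_{\sigma,i}=d_i''.
\]
Define $\Phi\colon\mathcal X\to\R^\Sigma$ by
\[
\Phi(x)_\sigma=\sum_{i\in I}\bigl(x_{\sigma,i}-n_\sigma^2\chi_{I_1}(i)\bigr).
\]
The $i$th term is bounded in modulus by $|d_i''-\Lambda\chi_{I_1}(i)|$, which is summable. Thus $\Phi$ is affine and continuous in the product topology, and $\Phi(\mathcal X)$ is compact and convex. If $d'(I)=D$, then
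\begin{equation}\label{eq:sumPhi}
\sum_{\sigma\in\Sigma}\Phi(x)_\sigma=\kappa-D\qquad(x\in\mathcal X).
\end{equation}

To prove the necessity of (ii), write $d=d'+d''$ as above, with $d''_i=\tau(Q_{ii})$. Let $x_{\sigma,i}=\tau((Q_\sigma)_{ii})$, which is $n_\sigma$ times the sum of the diagonal entries of $Q_\sigma$ in the $i$th block. Then $x\in\mathcal X$. Theorem~\ref{thm:kad}, applied to $Q_\sigma$ and $J_1=I_1\times\{1,\dots,n_\sigma\}$, gives $\Phi(x)_\sigma=n_\sigma k_\sigma$ with $k_\sigma\in\Z$. Now \eqref{eq:int} follows from \eqref{eq:sumPhi} and the inequality $\sum_{\sigma\in\Theta}x_{\sigma,i}\le\min(d_i,\Lambda_\Theta)$.

Conversely, assume \eqref{eq:int}. Since $d_i\to\Lambda$ along $I_1$ and $\Lambda\ge1$, we can apply Lemma~\ref{lem:split} with $\ov d=(d-\Lambda+1)_+$. Then $\min(d,\Lambda-1)\le d''\le d$. Since $\Lambda_\Theta\le\Lambda-1$ for $\Theta\subsetneq\Sigma$, we obtain
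\begin{equation}\label{eq:same}
\min(d_i'',\Lambda_\Theta)=\min(d_i,\Lambda_\Theta)\qquad(i\in I,\ \Theta\subsetneq\Sigma).
\end{equation}

We claim that $y=(n_\sigma k_\sigma)_{\sigma\in\Sigma}$ belongs to $\Phi(\mathcal X)$. By separation, it suffices to find for each $c\in\R^\Sigma$ an array $x\in\mathcal X$ with $c\cdot y\le c\cdot\Phi(x)$. We use the greedy choice of Edmonds \cite{Ed}. Enumerate $\Sigma$ as $\sigma_1,\dots,\sigma_r$ so that $c_{\sigma_1}\ge\dots\ge c_{\sigma_r}$, and put $\Theta_l=\{\sigma_1,\dots,\sigma_l\}$. There is a unique $x\in\mathcal X$ with
\[
\sum_{\sigma\in\Theta_l}x_{\sigma,i}=\min(d_i'',\Lambda_{\Theta_l})\qquad(1\le l\le r,\ i\in I).
\]
For $l<r$, \eqref{eq:same} and \eqref{eq:int} give
\[
\sum_{\sigma\in\Theta_l}\Phi(x)_\sigma=\Psi(\Lambda_{\Theta_l})\ge\sum_{\sigma\in\Theta_l}y_\sigma.
\]
For $l=r$ the two outer sums are equal by \eqref{eq:sumPhi}. Summation by parts yields $c\cdot y\le c\cdot\Phi(x)$, proving the claim.

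Choose $x\in\mathcal X$ with $\Phi(x)=y$, and fix $\sigma\in\Sigma$. Assign the value $x_{\sigma,i}/n_\sigma^2$ to each index in $\{i\}\times\{1,\dots,n_\sigma\}$. For this sequence and $J_1=I_1\times\{1,\dots,n_\sigma\}$, the sum in Theorem~\ref{thm:kad} equals $\Phi(x)_\sigma/n_\sigma=k_\sigma$. Hence the sequence is the diagonal of a projection $Q_\sigma$, which has infinite rank because $I_1$ is infinite. Then $Q=\bigoplus_\sigma Q_\sigma$ satisfies \eqref{eq:Q}, and $\tau(Q_{ii})=\sum_\sigma x_{\sigma,i}=d_i''$.
\end{proof}

The inequalities in \eqref{eq:int} cannot be omitted.

\begin{example}
Let $G=SU(2)$, and let $\pi$ be the sum of infinitely many copies of the irreducible representations of dimensions $2$ and $3$. Then $\Lambda=13$ and $D=0$. The sequences
\[
(1,13,13,\dots)\qquad\text{and}\qquad(3,11,13,13,\dots)
\]
both satisfy (i) and have $\kappa=1$. For the first, \eqref{eq:int} reads $2k+3l=1$, $2k\le1$, $3l\le1$, which has no integer solution. For the second, it reads $2k+3l=1$, $2k\le3$, $3l\le3$, with solution $(k,l)=(-1,1)$. So only the second is a Parseval norm sequence.
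\end{example}

\section{Applications for admissible representations}

\subsection{Equal norm Parseval frames}
The following identifies all instances of the phenomenon observed in \cite[Remark 7.4]{BI}.

\begin{cor}
A nonzero admissible representation $\pi$ has no Parseval $G$-frame with generators of equal norm if and only if $G$ is unimodular, $F_\pi(1)<\infty$, and $m_\pi$ is finite a.e.\ but essentially unbounded.
\end{cor}

\begin{proof}
Theorem~\ref{thm:nonuni} covers nonunimodular groups, so let $G$ be unimodular. If $\Lambda>0$, then an infinite constant sequence with value in $(0,\Lambda)$ satisfies Theorem~\ref{thm:pars}(i) and is not critical. It remains to consider $\Lambda=0$, which means that $F_\pi(1)<\infty$ and $m_\pi<\infty$ a.e. If $m_\pi\le N$, then $\dim_G\pi=F_\pi(N)$. Since $F_\pi(k)/k$ is nonincreasing by \eqref{eq:Fpi}, we can take $N$ generators of squared norm $F_\pi(N)/N$. If $m_\pi$ is essentially unbounded, then $\pi$ embeds in no $L^{(N)}$, so infinitely many generators are needed. Their norms tend to zero because $F_\pi(k)/k\to0$.
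\end{proof}

\subsection{Abelian groups}
For abelian $G$ we have $z_f=1$ and $X=\hat G$ with Plancherel measure, and $m_\pi$ is the dimension of the range function associated with $\pi$ in \cite{BI}.

\begin{cor}
Let $G$ be abelian and $\pi$ admissible. A sequence $d$ in $[0,\infty)$ lists the squared norms of the generators of a Parseval $G$-frame for $\pi$ if and only if
\[
d(I)=\int_{\hat G}m_\pi\,d\alpha,\qquad d(A)\le\int_{\hat G}\min(m_\pi,|A|)\,d\alpha\quad\text{for all finite }A\subseteq I,
\]
and, in case $d$ is critical, $\kappa\in\Z$.
\end{cor}

\begin{proof}
Here all $n_\sigma=1$. We only need to show that Theorem~\ref{thm:pars}(i) and $\kappa\in\Z$ imply \eqref{eq:int}. Write $\kappa-D=q\Lambda+r$ with integers $q$ and $0\le r<\Lambda$. Let $r$ of the $k_\sigma$ equal $q+1$, and let the others equal $q$. It suffices to prove that $\Psi(t)\ge qt+\min(t,r)$ for $0<t<\Lambda$.

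The set $A=\{i:d_i>t\}$ differs from $I_1$ by finitely many indices. With $j=|A\setminus I_1|-|I_1\setminus A|$, we have
\[
\Psi(t)=d(I\setminus A)+tj,\qquad\kappa=d(I\setminus A)+\sum_{i\in A}(d_i-\Lambda)+\Lambda j.
\]
Since $F_\pi(k)\le D+k\Lambda$, the last series is at most $D$. Hence $d(I\setminus A)\ge r+\Lambda(q-j)$. If $j\le q$, this gives $\Psi(t)\ge r+qt$. If $j>q$, then $\Psi(t)\ge tj\ge qt+t$.
\end{proof}

\subsection{Frames of translates}
The next result was proved for type I groups by F\"uhr and Oussa \cite[Theorem 3.2]{FO}. We follow their argument, with Theorem~\ref{thm:nonuni} in place of \cite{Fu}.

\begin{cor}
If $G$ is not unimodular, then there are $\eta\in L^2(G)$ and a countable set $Y\subseteq G$ such that $\{L_y\eta\}_{y\in Y}$ is a frame for $L^2(G)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:nonuni}, some orbit $\{L_x\eta\}_{x\in G}$ is a continuous Parseval frame for $L^2(G)$. Freeman and Speegle \cite[Theorem 1.3]{FS} proved that a norm bounded continuous frame, indexed by a measure space with measurable singletons, can be sampled along a sequence of points to give a discrete frame. If the sampled frame has upper bound $b$, then no point occurs more than $b/\|\eta\|^2$ times. So deleting repetitions leaves a frame.
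\end{proof}

\begin{rem}
A projective representation of $G$ with Borel multiplier lifts to a representation of Mackey's central extension of $G$ by the circle, with the same Bessel vectors and frame operators. The extension is compact, or unimodular, exactly when $G$ is. Theorems \ref{thm:nonuni}, \ref{thm:SH}, and \ref{thm:pars} therefore apply to projective representations as well, and in particular to multiwindow Gabor systems on lattices.
\end{rem}

\appendix
\section{}

We collect two elementary facts about majorization. One finite list of nonnegative numbers \emph{majorizes} another if they have the same sum and, after padding with zeros, the sum of its $k$ largest terms is at least that of the other for every $k$.

\begin{lemma}\label{lem:mix}
Let $y_1,\dots,y_n$ be Bessel vectors such that $(\|y_j\|^2)_{j=1}^n$ majorizes $(d_i)_{i=1}^{n'}$. Then there are Bessel vectors $u_1,\dots,u_{n'}$ with $\|u_i\|^2=d_i$ and $\sum_iS_{u_i}=\sum_jS_{y_j}$.
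\end{lemma}

\begin{proof}
Padding with zeros, we may assume that $n=n'$. The Schur--Horn theorem \cite{Ho} says that the diagonals of the unitary conjugates of a positive matrix are exactly the lists majorized by its eigenvalues. Applied to $K=[\langle y_j,y_l\rangle]_{j,l}$, and combined with the transitivity of majorization, it gives a unitary matrix $U$ such that $UKU^*$ has diagonal $d$. Put $u_i=\sum_jU_{ij}y_j$. Then $\|u_i\|^2=d_i$, and the total frame operator is unchanged because $U$ is unitary.
\end{proof}

The second lemma is a variant, with an upper constraint, of the intermediate sequence theorem \cite[Theorem 7.4]{KW}.

\begin{lemma}\label{lem:fill}
Let $\lambda_k$ decrease to zero and put $F(k)=\lambda_1+\dots+\lambda_k$. Let $\underline d\le\ov d$ be sequences in $[0,\infty)$ indexed by $I$. Suppose that $\ov d(I)=\infty$ and $\underline d(A)\le F(|A|)$ for all finite $A$. Then there is a sequence $d$ with $\underline d\le d\le\ov d$ such that $d(A)\le F(|A|)$ for all finite $A$ and $d(I)=\sum_k\lambda_k$.
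\end{lemma}

\begin{proof}
By Zorn's lemma there is a pointwise maximal $d$ between $\underline d$ and $\ov d$ that satisfies the inequalities. Suppose that $d(I)<\sum_k\lambda_k$. Let $K$ be the least integer with $F(K)>d(I)$, so that $\lambda_K>0$. Since $d$ is summable and $\ov d$ is not, some index $i$ satisfies $d_i<\min(\ov d_i,\lambda_K)$. Increase $d_i$ so slightly that this inequality and $d(I)<F(K)$ still hold. If $|A|\ge K$, then $d(A)\le F(K)\le F(|A|)$. If $i\in A$ and $|A|<K$, then $d(A)\le F(|A|-1)+\lambda_K\le F(|A|)$. The other sums are unchanged, contradicting maximality.
\end{proof}

\end{document}
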